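\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\title{Superconvergence of order $2p+2-\alpha$ for the time-stepping
discontinuous Galerkin method for the subdiffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.}
For the heat equation, the time-stepping discontinuous Galerkin (DG) method of
degree $p$ is accurate to order $2p+1$ at the time nodes. For the subdiffusion
equation of order $\alpha\in(0,1)$, the known rate of the standard DG method is
$p+1$. We prove that the same DG solution determines an approximation of order
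$2p+2-\alpha$, pointwise in time, for every $p\ge0$. This approximation is a
linear combination of the values computed in the last $3p+2$ steps and requires
no further solution of the equation. The quadratically graded mesh gives the
full order at every positive time, for all $p$ and $\alpha$, for initial data in
$L^2$, and for time-smooth sources that satisfy no compatibility conditions.
With grading exponent $r\ge1$ and an initial singularity $t^\sigma$, the order is
$\min\{2p+2-\alpha,\,r(p+2+\sigma-\alpha)\}$, with a logarithm when the two
numbers coincide. Both numbers are shown to be sharp.

\textbf{Key words.} time-stepping discontinuous Galerkin method, subdiffusion,
superconvergence, post-processing, graded mesh, nonsmooth data.

\textbf{MSC codes.} 26A33, 65M12, 65M15, 65M60, 35R11

\section{Introduction}
This paper determines the accuracy of local averages of the time-stepping
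discontinuous Galerkin (DG) solution of the subdiffusion equation
\begin{equation}\label{fpde}
{}_0^CD_t^\alpha u(t)+Au(t)=f(t),\quad 0<t\le T,\qquad u(0)=u_0,
\end{equation}
and uses them to nearly double the order of the method. Here $0<\alpha<1$ and
\[
{}_0^CD_t^\alpha u=\partial_t^\alpha(u-u_0),\qquad
\partial_t^\alpha v=(\omega_{1-\alpha}*v)',\qquad
\partial_t^{-\beta}v=\omega_\beta*v,\qquad
\omega_\beta(t)=\frac{t^{\beta-1}}{\Gamma(\beta)} .
\]
The operator $A$ is self-adjoint and positive definite on a real Hilbert space
$H$ with norm $\|\cdot\|$, and has an orthonormal basis of eigenvectors. The main
examples are $-\Delta$ on $L^2(\Omega)$ with Dirichlet conditions on a bounded
domain, and its finite element discretizations.

Solutions of \eqref{fpde} are singular at $t=0$; see \cite{JinZhou}. For a method
of degree $p$ we assume that, for some $\sigma\ge0$,
\begin{equation}\label{reg}
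\Big\|\frac{\mathrm d^k}{\mathrm dt^k}\big(u(t)-u_0\big)\Big\|\le C_u\,t^{\sigma-k},
\qquad 0<t\le T,\quad 0\le k\le 2p+3 .
\end{equation}
No spatial derivative appears in \eqref{reg}. If $f$ is smooth in time with
values in $H$, then \eqref{reg} holds with $\sigma=0$ for every $u_0\in H$, and
with $\sigma=\alpha$ for $u_0\in D(A)$; see Theorem \ref{thm2}. We use the graded
mesh $t_n=(n/N)^rT$ with $r\ge1$.

Much work has gone into high-order time stepping for \eqref{fpde}. On graded
meshes, sharp pointwise bounds are known for the L1 and Alikhanov schemes
\cite{KM}, and order $3-\alpha$ has been proved for L2-type schemes
\cite{KW,QWWY}. On uniform meshes, starting corrections give order $2-\alpha$ for
the L1 scheme \cite{YKF} and orders up to six for BDF convolution quadrature
\cite{JLZ}. Runge--Kutta convolution quadrature can reach the classical order of
the underlying method, but it loses order for parabolic problems with general
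sources \cite{LO}.

The DG method for \eqref{fpde} was analysed for $p=1$ by Mustapha, Abdallah,
Furati and Nour \cite{MAFN}. For general $p$, Zhang, Zeng, Jiang and Zhang
\cite{ZZJZ} proved, for spatially smooth solutions and finite elements of degree
$m$, that
\begin{equation}\label{old}
\Big(\int_0^T\|U_h(t)-u(t)\|^2\dd t\Big)^{1/2}\le C\big(N^{-p-1}+h^{m+1}\big),
\qquad r>\frac{2p+2-\alpha}{1+2\sigma-\alpha},
\end{equation}
and they gave a fast implementation. No piecewise polynomial of degree $p$
converges faster than this in general. For the heat equation, however, a main
attraction of DG time stepping is its nodal order $2p+1$; see \cite{EJT} and
\cite[Chapter 12]{Thomee}. The proof uses the smoothness of a dual solution up to
the node in question, whereas for \eqref{fpde} that dual solution is unbounded,
like $(t_n-t)^{\alpha-1}$. The closest fractional result is due to Mustapha and
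McLean \cite{MM}. It concerns a different DG method, of degree one, for the form
$u'+\partial_t^{1-\alpha}Au=f$. In our notation they proved the nodal order
$1+2\alpha$, up to a logarithm, and observed the order $2+\alpha$. Higher degrees
of that method were studied numerically in \cite{McLean20}.

In this paper we construct from the DG solution $U$ a piecewise polynomial $U^*$
of degree $2p+1$, and prove that
\begin{equation}\label{new}
\sup_{t_{n-1}<t\le t_n}\|U^*(t)-u(t)\|\le C\,C_u\,t_n^\sigma\,n^{-(2p+2-\alpha)},
\qquad r>\frac{2p+2-\alpha}{p+2+\sigma-\alpha}.
\end{equation}
On each interval, $U^*$ is a linear function of $U$ on that interval and the
$3p+1$ preceding ones. The constant does not depend on $A$, $N$ or $T$, so there
is no order reduction due to stiffness. The threshold in \eqref{new} is always
less than $2$. Hence the single mesh $t_n=(n/N)^2T$ gives order $2p+2-\alpha$ at
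every positive time, for all degrees and all initial data in $H$. The linear
method thus yields order $4-\alpha$ and the quadratic method order $6-\alpha$. We
also find the order for every $r\ge1$ and prove matching lower bounds. To our
knowledge, this is the first such result for the DG method of \cite{MAFN,ZZJZ}
with $p\ge1$. For $p=0$ on a uniform mesh that method is the L1 scheme with
averaged data, and our result is close to that of \cite{YKF}.

Raising the order of a Galerkin method by B-spline averaging is an idea of
Bramble and Schatz \cite{BS}. It has been applied to DG methods for hyperbolic
equations \cite{CLSS}, also with one-sided stencils \cite{RS}, and to boundary
integral equations \cite{Tran}. Reconstruction through a primitive function is
used in \cite{HEOC}. The standard analysis of such filters needs a locally
translation-invariant mesh, which a graded mesh is not, and here the operator is
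also nonlocal and the solution singular. The new step is to take the
\emph{residual} of the DG solution as the unknown. It has $p+1$ vanishing moments
on each interval, and it solves a coercive block system whose entries decay
quickly away from the diagonal and vary slowly along it, uniformly in $A$. The
residual therefore depends smoothly on the index of the interval, and this gives
\eqref{new}. The decay produced by vanishing moments and the use of commutators
for localized matrices are familiar from \cite{BCR} and \cite{Jaffard}.

Section \ref{sec2} defines the method and the post-processing, states the error
bounds and proves them. Section \ref{sec3} gives the lower bounds, and Section
\ref{sec4} concludes. One technical lemma is proved in Appendix \ref{appA}.

\section{Superconvergence of the time-stepping DG method}\label{sec2}
Let $t_n=(n/N)^rT$, $I_n=(t_{n-1},t_n]$ and $\tau_n=t_n-t_{n-1}$, and put
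\[
\gamma=2p+2-\alpha>1 .
\]
We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $\alpha,p,r,\sigma$
and on an auxiliary exponent $s$ introduced below, and $a\simeq b$ if
$a\lesssim b\lesssim a$. The steps are nondecreasing and $\tau_n\simeq t_n/n$.

\subsection{Semi-discrete scheme and post-processing}
Let $u_0\in H$ and $f\in L^1(0,T;H)$. The DG solution $U$ of \cite{MAFN,ZZJZ} is,
on each $I_n$, a polynomial of degree at most $p$ with values in $D(A^{1/2})$,
such that
\begin{equation}\label{DG}
\int_{I_n}\big[\langle\partial_t^\alpha U,X\rangle
+\langle A^{1/2}U,A^{1/2}X\rangle\big]\dd t
=\int_{I_n}\langle f+\omega_{1-\alpha}u_0,X\rangle\dd t
\end{equation}
for all polynomials $X$ of the same kind.

For $n\ge3p+3$, let $\mathcal I_n$ denote polynomial interpolation at the $3p+3$
nodes $t_{n-3p-2},\dots,t_n$, and define
\begin{equation}\label{post}
\mathcal R_nv=\frac{\mathrm d^{p+1}}{\mathrm dt^{p+1}}\,
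\mathcal I_n\big(\partial_t^{-p-1}v\big),\qquad U^*|_{I_n}=\mathcal R_nU .
\end{equation}
For $n\le3p+2$ we set $U^*=U$ on $I_n$. For example, if $p=0$ and $U=U_n$ on
$I_n$, then $U^*(t_n)=U_n+\tau_n(U_n-U_{n-1})/(\tau_n+\tau_{n-1})$.

Let $B_k$ be the B-spline of degree $p$ with knots $t_{k-p-1},\dots,t_k$ and unit
integral. It represents the divided difference \cite{deBoor}:
\begin{equation}\label{peano}
[t_{k-p-1},\dots,t_k]\,\partial_t^{-p-1}v=\frac1{(p+1)!}\int vB_k\dd t .
\end{equation}
Thus $\mathcal R_nv$ is the unique polynomial of degree at most $2p+1$ that has
the same moments as $v$ against $B_{n-2p-1},\dots,B_n$. It depends only on $v$ in
$(t_{n-3p-2},t_n)$, and it reproduces polynomials of degree $2p+1$. The steps in
this patch are comparable, so Newton's form of $\mathcal I_n$ gives
\begin{equation}\label{Rstab}
\sup_{I_n}\|\mathcal R_nv\|\lesssim\max_{n-2p-1\le k\le n}\Big\|\int vB_k\dd t\Big\| .
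\end{equation}

Our main result is the following.

\begin{theorem}\label{thm1}
Let $p\ge0$, $r\ge1$, and let the solution of \eqref{fpde} satisfy \eqref{reg}.
Then
\begin{align}
\Big\|\int(u-U)B_n\dd t\Big\|&\lesssim C_u\,t_n^\sigma\,\mathcal E(n),
&&p+2\le n\le N,\label{main1}\\
\sup_{t\in I_n}\|U^*(t)-u(t)\|&\lesssim C_u\,t_n^\sigma\,\mathcal E(n),
&&1\le n\le N,\label{main2}
\end{align}
where, with $r_*=\gamma/(p+2+\sigma-\alpha)<2$,
\[
\mathcal E(n)=\begin{cases}
n^{-r(p+2+\sigma-\alpha)},&1\le r<r_*,\\
n^{-\gamma}(1+\ln n),&r=r_*,\\
n^{-\gamma},&r>r_* .
\end{cases}
\]
\end{theorem}

\begin{remark}
For $r>r_*$, the error of $U^*$ is $O(N^{-\gamma})$ at each fixed $t>0$. Summing
or maximizing \eqref{main2} over $n$ gives the same order in $L^2(0,T;H)$, the
norm in \eqref{old}, if $r(1+2\sigma)>2\gamma$, and in $L^\infty(0,T;H)$ if
$r\sigma\ge\gamma$.
\end{remark}

\subsection{Fully discrete scheme}
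Let $A=-\Delta$ on $L^2(\Omega)$ and let $S_h\subset H_0^1(\Omega)$ be a finite
element space. Denote by $P_h$, $R_h$ and $A_h$ the $L^2$ projection, the Ritz
projection and the discrete Laplacian. Let $u_h$ and $U_h$ solve \eqref{fpde} and
\eqref{DG} with $(A,u_0,f)$ replaced by $(A_h,P_hu_0,P_hf)$. This $U_h$ is the
solution that appears in \eqref{old}. The next theorem replaces \eqref{reg} by a
condition on the data.

\begin{theorem}\label{thm2}
Suppose that
$C_f=\max_{0\le k\le2p+3}\sup_{0<t\le T}t^k\|f^{(k)}(t)\|<\infty$.

{\rm(i)} If $u_0\in D(A^\theta)$ with $0\le\theta\le1$, then \eqref{reg} holds
with $\sigma=\alpha\theta$ and
$C_u\lesssim\|A^\theta u_0\|+T^{\alpha-\sigma}C_f$.

{\rm(ii)} Let $r=2$ and $u_0\in L^2(\Omega)$. For every $S_h$ and $t\in I_n$,
\begin{equation}\label{full}
\|U_h^*(t)-u_h(t)\|\lesssim\big(\|u_0\|+T^\alpha C_f\big)\,(T/t_n)^{\gamma/2}N^{-\gamma}.
\end{equation}
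If in addition $\|u(t)\|_{H^{m+1}}+t\|u'(t)\|_{H^{m+1}}$ is bounded on $(0,T]$ and
$\|v-R_hv\|\le Ch^{m+1}\|v\|_{H^{m+1}}$ for $v\in H^{m+1}\cap H_0^1$, then, with
$C$ independent of $h$, $n$ and $N$,
\[
\|U_h^*(t)-u(t)\|\le C\big(t_n^{-\gamma/2}N^{-(2p+2-\alpha)}+h^{m+1}\big).
\]
\end{theorem}

\begin{remark}
The fast solution ${}_FU_h$ of \cite{ZZJZ}, computed with kernel tolerance
$\varepsilon\le cN^{-r\alpha}$, satisfies
$\|U_h-{}_FU_h\|_{L^2(0,t_n;L^2)}\le C\varepsilon n^{r\alpha}$
\cite[Theorem 3.2]{ZZJZ}. By \eqref{Rstab}, post-processing ${}_FU_h$ in place of
$U_h$ adds at most $C\varepsilon n^{r\alpha}\tau_n^{-1/2}$ to the error on $I_n$.
A tolerance equal to a suitable fixed power of $1/N$ therefore preserves the
order.
\end{remark}

\subsection{Convergence analysis}
We first treat one eigenvalue $\lambda>0$ of $A$ on the rescaled mesh $t_n=n^r$.
All constants are independent of $\lambda$ and $N$.

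\subsubsection{The residual equation}
Functions on $(0,t_N)$ are extended by zero, and $\hat v$ is the unitary Fourier
transform. We use standard facts that hold because $\alpha/2<1/2$
\cite[Chapter 3]{McLeanBook}. Extension by zero preserves $H^{\alpha/2}$, the
indicator function of an interval is a multiplier on $H^{\pm\alpha/2}(\mathbb R)$,
and no nonzero element of $H^{-\alpha/2}(\mathbb R)$ has finite support. Put
\[
a(v,X)=\langle(\partial_t^\alpha+\lambda)v,X\rangle
=\int\big(\lambda+(i\xi)^\alpha\big)\hat v\,\overline{\hat X}\dd\xi,\qquad
\|v\|_E^2=\int\big(\lambda+|\xi|^\alpha\big)|\hat v|^2\dd\xi .
\]
The form $a$ is bounded and coercive in $\|\cdot\|_E$. Given
$v\in H^{\alpha/2}(0,t_N)$, let $V$ be the piecewise polynomial of degree $p$
such that $e=v-V$ satisfies
\begin{equation}\label{orth}
a(e,X)=0\quad\text{for all piecewise polynomials $X$ of degree $p$.}
\end{equation}
By causality, $V|_{(0,t_n)}$ depends only on $v|_{(0,t_n)}$.

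The inverse of $\partial_t^\alpha+\lambda$ is convolution with the function
$G(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)$, $t>0$. Collapsing the
Laplace inversion contour onto the negative axis gives the classical formula
\begin{equation}\label{lap}
G(t)=\int_0^\infty e^{-\eta t}\varpi(\eta)\dd\eta,\qquad
\varpi(\eta)=\frac{\sin\pi\alpha}{\pi}\,
\frac{\eta^\alpha}{|\eta^\alpha e^{i\pi\alpha}+\lambda|^2}
\simeq\frac{\eta^\alpha}{(\eta^\alpha+\lambda)^2}.
\end{equation}
Since $\varpi\lesssim\min\{\eta^{-\alpha},\lambda^{-2}\eta^\alpha\}$, we have, for
each fixed $k$ and $|\arg t|\le\pi/4$,
\begin{equation}\label{G}
|G^{(k)}(t)|\lesssim|t|^{-k}g(|t|),\qquad
g(t)=\frac{t^{\alpha-1}}{(1+\lambda t^\alpha)^2},\qquad
\int_0^tg=\frac{t^\alpha}{\alpha(1+\lambda t^\alpha)} .
\end{equation}

Let $\mathcal Z$ be the space of real $\varphi\in H^{-\alpha/2}(\mathbb R)$ that
are supported in $[0,1]$ and annihilate the polynomials of degree $p$. With
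$\mu_n=\lambda\tau_n^\alpha$, we equip it with the norms
\[
\|\varphi\|_n^2=\int\frac{|\hat\varphi(\xi)|^2}{1+\mu_n+|\xi|^\alpha}\dd\xi ,
\]
and write $\|\cdot\|_{n,*}$ for the dual norms. These norms decrease with $n$,
and $\|\cdot\|_j\simeq\|\cdot\|_n$ for $n/3\le j\le n$. For $\varphi\in\mathcal Z$,
the primitive
$J\varphi(x)=\partial_x^{-p-1}\varphi(x)=\langle\varphi,(x-\cdot)_+^p/p!\rangle$
is continuous and, by the moment conditions, is again supported in $[0,1]$.
Moreover,
\begin{equation}\label{J}
\|J\varphi\|_{L^\infty}\lesssim\|\varphi\|_{H^{-\alpha/2}}
\lesssim(1+\mu_n)^{1/2}\|\varphi\|_n,\qquad
\int\frac{|\hat\varphi|^2}{\mu_n+|\xi|^\alpha}\dd\xi\lesssim\|\varphi\|_n^2 .
\end{equation}
For the last bound, note that for $|\xi|\le1$ we have
$|\hat\varphi(\xi)|\lesssim|\xi|\,\|J\varphi\|_{L^\infty}$ and
$(1+\mu_n)|\xi|^2\le\mu_n+|\xi|^\alpha$.

Let $R=1_{(0,t_N)}(\partial_t^\alpha+\lambda)e$ be the residual. By \eqref{orth},
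\begin{equation}\label{R}
R(t)=\sum_{n=1}^N\tau_n^{-\alpha}z_n\Big(\frac{t-t_{n-1}}{\tau_n}\Big),
\qquad z_n\in\mathcal Z,
\end{equation}
and $e=G*R$ on $(0,t_N)$. We test this identity on $I_n$ with an element of
$\mathcal Z$. Since $V$ is a polynomial there, it drops out, and we obtain the
\emph{residual equation}
\begin{equation}\label{res}
(Mz)_n:=\sum_{j\le n}M_{nj}z_j=b_n\quad\text{in }\mathcal Z^*,\qquad1\le n\le N .
\end{equation}
Here $\langle b_n,\varphi\rangle=\int_0^1v(t_{n-1}+\tau_nx)\varphi(x)\dd x$ and
\[
\langle M_{nj}\psi,\varphi\rangle=\tau_j^{1-\alpha}\int_0^1\!\!\int_0^1
G(t_{n-1}+\tau_nx-t_{j-1}-\tau_jy)\,\psi(y)\varphi(x)\dd y\dd x ,
\]
with the integrals read as duality pairings and $G=0$ on the negative axis.

Next, $\partial_t^{-p-1}e=G*\partial_t^{-p-1}R$, and each term of \eqref{R} keeps
its support after $p+1$ integrations. Hence
\begin{equation}\label{W}
\begin{gathered}
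W_n:=(\partial_t^{-p-1}e)(t_n)=\sum_{j\le n}\int_0^1\widetilde M_{nj}(y)\,Jz_j(y)\dd y,\\
\widetilde M_{nj}(y)=\tau_j^{p+2-\alpha}G\big(t_n-t_j+\tau_j(1-y)\big).
\end{gathered}
\end{equation}
By \eqref{peano}, we have to bound the divided differences of order $p+1$ of
$W_n$. A bound on $W_n$ alone would lose $p+1$ orders, so we shall show that
$z_n$, and then $W_n$, vary smoothly with $n$.

\subsubsection{Lemmas}
\begin{lemma}\label{lem1}
For all $x_1,\dots,x_N\in\mathcal Z$,
\[
\sum_n\tau_n^{1-\alpha}\langle(Mx)_n,x_n\rangle\gtrsim\sum_n\tau_n^{1-\alpha}\|x_n\|_n^2 .
\]
\end{lemma}
\begin{proof}
Define $R$ by \eqref{R} with $x_n$ in place of $z_n$, and call the right-hand sum
$S$. The left-hand side equals
\[
\langle G*R,R\rangle
=\int\operatorname{Re}\frac{|\hat R|^2}{\lambda+(i\xi)^\alpha}\dd\xi
\ge\cos\frac{\pi\alpha}2\int\frac{|\hat R|^2}{\lambda+|\xi|^\alpha}\dd\xi .
\]
Let $h_n$ be $1_{(0,1)}$ times the function with Fourier transform
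$\hat x_n/(1+\mu_n+|\xi|^\alpha)$. Then $\langle x_n,h_n\rangle=\|x_n\|_n^2$ and
$\int(\mu_n+|\xi|^\alpha)|\hat h_n|^2\dd\xi\lesssim\|x_n\|_n^2$. Put
$w_n(t)=h_n((t-t_{n-1})/\tau_n)$ and $w=\sum_nw_n$. The supports are disjoint, so
$|w(t)-w(t')|^2\le2\sum_n|w_n(t)-w_n(t')|^2$. The Slobodeckij form of the
$H^{\alpha/2}$ seminorm then gives
\begin{equation}\label{disj}
\|w\|_E^2\le2\sum_n\|w_n\|_E^2 ,
\end{equation}
and by scaling the last sum is $\lesssim S$. Therefore
$S=\langle R,w\rangle\lesssim\langle G*R,R\rangle^{1/2}S^{1/2}$.
\end{proof}

We split $M$ into a near part and a far part. Fix a smooth function $\chi$ with
$\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[3/4,\infty)$, and put
\[
K_m(n)=\chi(1-m/n)\,M_{n,n-m},\qquad F_j(n)=\big(1-\chi(j/n)\big)M_{nj}.
\]
Thus $K_m(n)=0$ for $m\ge n/2$, $F_j(n)=0$ for $j\ge3n/4$, and $M=K+F$, where
\[
(Kx)_n=\sum_{m\ge0}K_m(n)x_{n-m},\qquad(Fx)_n=\sum_{j\ge1}F_j(n)x_j .
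\]
Define $\widetilde K_m(n)$ and $\widetilde F_j(n)$ from $\widetilde M_{nj}$ in the
same way. Let $\delta$ be the backward difference in $n$, with $m$ or $j$ held
fixed, and let $z_n=0$ for $n\le0$. The following lemma is proved in Appendix
\ref{appA}.

\begin{lemma}\label{lem2}
There is $n_*=n_*(p,r)\ge6(p+2)$ such that, for $n\ge n_*$, $0\le i\le p+2$ and
$\psi,\varphi\in\mathcal Z$,
\begin{align}
|\langle\delta^iK_m(n)\psi,\varphi\rangle|
&\lesssim n^{-i}(1+m)^{-\gamma-1}\|\psi\|_n\|\varphi\|_n,\label{Ka}\\
|\langle\delta^iF_j(n)\psi,\varphi\rangle|
&\lesssim n^{-i-p-1}(\tau_j/t_n)^{p+2-\alpha}\|\psi\|_j\|\varphi\|_n,\label{Fa}\\
\sum_m\|\delta^i\widetilde K_m(n)\|_{L^1(0,1)}
&\lesssim n^{-i}\tau_n^{p+1-\alpha}\,t_n^\alpha/(1+\lambda t_n^\alpha),\label{Kb}\\
\|\delta^i\widetilde F_j(n)\|_{L^1(0,1)}
&\lesssim n^{-i}\tau_j^{p+2-\alpha}g(t_n).\label{Fb}
\end{align}
\end{lemma}

The near part is stable with every slowly varying weight.

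\begin{lemma}\label{lem3}
Let $w_n>0$ satisfy $|\ln(w_n/w_{n-1})|\lesssim1/n$. If $n_0$ is large enough and
$x_n=0$ for $n<n_0$, then
\[
\sum_{n\le N}w_n^2\|x_n\|_n^2\lesssim\sum_{n\le N}w_n^2\|(Kx)_n\|_{n,*}^2 ,
\]
with a constant independent of $n_0$.
\end{lemma}
\begin{proof}
Put $d_n=w_n\tau_n^{(\alpha-1)/2}$, $y_n=d_nx_n$ and
$S=\sum_nw_n^2\|x_n\|_n^2=\sum_n\tau_n^{1-\alpha}\|y_n\|_n^2$. Then
\[
\sum_nw_n^2\langle(Kx)_n,x_n\rangle=\sum_n\tau_n^{1-\alpha}\Big\langle
(My)_n-(Fy)_n+\sum_m\Big(\frac{d_n}{d_{n-m}}-1\Big)K_m(n)y_{n-m},\ y_n\Big\rangle .
\]
The first term is $\gtrsim S$ by Lemma \ref{lem1}. By \eqref{Fa} and
$\tau_j\le\tau_n$, the block $(\tau_n/\tau_j)^{(1-\alpha)/2}F_j(n)$ has norm
$\lesssim n^{-\gamma-1}$. The Cauchy--Schwarz inequality therefore bounds the
second term by $C(\sum_{n\ge n_0}n^{-2\gamma-1})^{1/2}S$. In the third term,
$|d_n/d_{n-m}-1|\lesssim m/n$ for $m<n/2$. By \eqref{Ka} and Young's inequality,
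that term is at most $Cn_0^{-1}S\sum_mm(1+m)^{-\gamma-1}$, and the series
converges because $\gamma>1$. For large $n_0$ the left-hand side is thus
$\gtrsim S$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Now fix an exponent $s>-1$ and introduce
\begin{gather*}
\tn v^2=\|v\|_{H^{\alpha/2}(0,1)}^2
+\sum_{k=0}^{2p+3}\int_1^{t_N}|t^{k-s}v^{(k)}(t)|^2\,\frac{\mathrm dt}t,\qquad
\beta_n=(1+\mu_n)^{1/2}\,t_n^s\,n^{-p-1},\\
\kappa=r(p+2+s-\alpha)-\gamma,\qquad
\Theta_n=n^{-\gamma-\kappa}\Big(\sum_{j\le n}j^{2\kappa-1}\Big)^{1/2}.
\end{gather*}
Note that $\Theta_n\gtrsim n^{-\gamma}$, and that $\sum_n\Theta_n^2/n<\infty$
because $\gamma+\kappa>0$. We shall twice use the relation
\begin{equation}\label{power}
\tau_j^{p+2-\alpha}\,t_j^s\,j^{-p-1}\simeq j^{\kappa-1}.
\end{equation}
The next lemma says that the residual has size $\beta_n$, and that each difference
in $n$ gains a factor $1/n$.

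\begin{lemma}\label{lem4}
Put $a_n^{(i)}=n^i\beta_n^{-1}\|\delta^iz_n\|_n$ and
$Y_i^2=\sum_{n\le N}(a_n^{(i)})^2/n$. Then
\[
Y_i\lesssim\tn v\quad(0\le i\le p+2),\qquad
\max_{n\le N}a_n^{(i)}\lesssim\tn v\quad(0\le i\le p+1).
\]
\end{lemma}
\begin{proof}
\emph{The first intervals.} For $n$ at most a fixed number $n_1$, \eqref{J} gives
$\|b_n\|_{n,*}\le C(n_1)(1+\lambda)^{1/2}\tn v$. Lemma \ref{lem1} on the first
$n_1$ intervals then gives
\begin{equation}\label{start}
a_n^{(i)}\le C(n_1)\tn v,\qquad n\le n_1 .
\end{equation}

\emph{The right-hand side.} Let $n\ge n_*$. For real $\nu$ put
$\tau(\nu)=\nu^r-(\nu-1)^r$ and $t(\nu,x)=(1-x)(\nu-1)^r+x\nu^r$. Integration by
parts gives
\[
\langle b_n,\varphi\rangle=(-1)^{p+1}\int_0^1\Phi(n,x)J\varphi(x)\dd x,\qquad
\Phi(\nu,x)=\tau(\nu)^{p+1}v^{(p+1)}(t(\nu,x)).
\]
By the chain rule, with $t=t(\nu,x)$,
\[
|\partial_\nu^i\Phi(\nu,x)|\lesssim\nu^{-i-p-1}\sum_{k\le2p+3}|t^kv^{(k)}(t)|,
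\qquad i\le p+2 .
\]
For $i\ge1$ we use
$|\delta^i\Phi(n,x)|\le\int_{n-i}^n|\partial_\nu^i\Phi|\dd\nu$ and
$\mathrm d\nu\simeq n\,\mathrm dt/t$. For $i=0$ we use
$\mathrm dx\simeq n\,\mathrm dt/t$. With \eqref{J}, both cases give
\begin{equation}\label{rhs}
n^{2i-1}\beta_n^{-2}\|\delta^ib_n\|_{n,*}^2\lesssim
\sum_{k\le2p+3}\int_{t_{n-i-1}}^{t_n}|t^{k-s}v^{(k)}|^2\,\frac{\mathrm dt}t .
\end{equation}
The sum of these terms over $n\ge n_*$ is $\lesssim\tn v^2$.

\emph{The far part.} By \eqref{Fa}, \eqref{power} and $\mu_j\le\mu_n$, we have for
$n\ge n_*$
\begin{equation}\label{far}
n^i\beta_n^{-1}\|\delta^i(Fz)_n\|_{n,*}\lesssim
n^{-\gamma-\kappa}\sum_{j\le n}j^{\kappa-1}a_j^{(0)}\le\Theta_nY_0 .
\end{equation}

\emph{Induction on $i$.} Applying $\delta^i$ to \eqref{res} and using the discrete
Leibniz rule, we get
\[
(K\delta^iz)_n=\delta^ib_n-\delta^i(Fz)_n
-\sum_{l=1}^i\binom il\sum_m\big(\delta^lK_m\big)(n)\,\delta^{i-l}z_{n-m-l}.
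\]
We apply Lemma \ref{lem3}, with $w_n=n^{i-1/2}/\beta_n$, to the sequence that
equals $\delta^iz_n$ for $n\ge n_0$ and zero otherwise. This weight is admissible
uniformly in $\lambda$. The omitted entries affect only the rows $n<2n_0$ and are
covered by \eqref{start}. By \eqref{Ka} and Young's inequality, the weighted norm
of the double sum is $\lesssim\sum_{l<i}Y_l$. Together with \eqref{rhs} and
\eqref{far}, this yields
\[
Y_i\le C(n_0)\tn v+C\Big(\sum_{n\ge n_0}\frac{\Theta_n^2}n\Big)^{1/2}Y_0
+C\sum_{l<i}Y_l ,
\]
where $C$ is independent of $n_0$. For $i=0$, a large fixed $n_0$ lets us absorb
the second term. Induction then gives $Y_i\lesssim\tn v$ for $i\le p+2$.

Finally, $\delta^iz_n=\delta^iz_{n-1}+\delta^{i+1}z_n$ implies
$a_n^{(i)}\le(1+C/n)a_{n-1}^{(i)}+n^{-1}a_n^{(i+1)}$ for $n\ge2$. Squaring and
summing over $n$ gives $(a_n^{(i)})^2\lesssim Y_i^2+Y_{i+1}^2$.
\end{proof}

\begin{lemma}\label{lem5}
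For $p+2\le n\le N$,
\[
\Big|\int eB_n\dd t\Big|\lesssim t_n^s\,\Theta_n\,\tn v .
\]
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{Wsmooth}
|\delta^iW_n|\lesssim n^{-i}\,t_n^{p+1+s}\,\Theta_n\tn v,\qquad0\le i\le p+1 .
\end{equation}
Lemma \ref{lem4} and \eqref{J} give
\[
\|J\delta^iz_j\|_{L^\infty}\lesssim(1+\mu_j)\,t_j^s\,j^{-p-1-i}a_j^{(i)},
\qquad a_j^{(i)}\lesssim\tn v .
\]
For $n<n_*$, this bound, \eqref{W} and \eqref{G} show that $|W_n|\lesssim\tn v$,
which gives \eqref{Wsmooth}. For $n\ge n_*$ we split \eqref{W} into its near and
far parts, and use $1+\mu_j\le1+\lambda t_n^\alpha$. By the Leibniz rule and
\eqref{Kb}, the $i$th difference of the near part is
\[
\lesssim n^{-i}\,\tau_n^{p+1-\alpha}\,t_n^{\alpha+s}\,n^{-p-1}\tn v
\simeq n^{-i}\,t_n^{p+1+s}\,n^{-\gamma}\tn v .
\]
By \eqref{Fb} and \eqref{power}, the $i$th difference of the far part is
\[
\lesssim n^{-i}\,t_n^{\alpha-1}\sum_{j\le n}j^{\kappa-1}a_j^{(0)}
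\le n^{-i}\,t_n^{\alpha-1}n^{\gamma+\kappa}\,\Theta_nY_0
=n^{-i}\,t_n^{p+1+s}\,\Theta_nY_0 .
\]
This proves \eqref{Wsmooth}.

Let $q$ be the polynomial of degree at most $p+1$ with $q(k)=W_k$ for
$k=n-p-1,\dots,n$. By Newton's backward formula and \eqref{Wsmooth},
$|\nu^iq^{(i)}(\nu)|\lesssim t_n^{p+1+s}\Theta_n\tn v$ for $\nu\in[n-p-1,n]$ and
$i\le p+1$. The derivative of order $p+1$ of $t\mapsto q(t^{1/r})$ is therefore
$\lesssim t_n^s\Theta_n\tn v$ on $[t_{n-p-1},t_n]$. This function agrees with
$\partial_t^{-p-1}e$ at the knots of $B_n$. The lemma follows from \eqref{peano}
and the mean value theorem for divided differences.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm1}}
\begin{proof}
Measuring time in units of $t_1$ multiplies $A$ by $t_1^\alpha$ and leaves
$C_ut_n^\sigma$ unchanged. We may therefore assume that $t_n=n^r$ and $C_u=1$.
By causality we may also take $N=n$.

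By \eqref{reg}, $\|u(t)-u(t')\|\le\min\{2,|\ln(t/t')|\}$ for $t,t'\in(0,1)$. Hence
the squared Slobodeckij seminorm of $u$ in $H^{\alpha/2}(0,1;H)$ is
$\lesssim\int_0^1t^{-\alpha}\dd t<\infty$. Let $v_k$ and $V_k$ be the coefficients
of $u-u_0$ and $U-u_0$ in the eigenbasis of $A$. Each pair satisfies \eqref{orth},
and
\[
\sum_k\tn{v_k}^2\lesssim1+\int_1^{t_n}t^{2(\sigma-s)}\,\frac{\mathrm dt}t .
\]
Squaring the bound of Lemma \ref{lem5} and summing over $k$, we obtain
\[
\Big\|\int(u-U)B_n\dd t\Big\|\lesssim t_n^s\,\Theta_n
\Big(1+\int_1^{t_n}t^{2(\sigma-s)}\,\frac{\mathrm dt}t\Big)^{1/2}.
\]
It remains to choose $s$.
\begin{itemize}
\item If $r>r_*$, take $s\in(-1,\sigma)$ with $\kappa>0$. Then
$\Theta_n\simeq n^{-\gamma}$ and the last factor is $\lesssim t_n^{\sigma-s}$.
\item If $r=r_*$, take $s=\sigma$. Then $n^\gamma\Theta_n$ and the last factor are
both $\lesssim(1+\ln n)^{1/2}$.
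\item If $r<r_*$, take $s>\sigma$ with $\kappa<0$. Then the last factor is bounded
and $t_n^s\Theta_n\simeq n^{-r(p+2-\alpha)}=t_n^\sigma\mathcal E(n)$.
\end{itemize}
This proves \eqref{main1}.

For $n\ge3p+3$, write $U^*-u=(\mathcal R_nu-u)-\mathcal R_n(u-U)$ on $I_n$. The
patch $(t_{n-3p-2},t_n)$ does not meet $I_1$. By polynomial reproduction,
\eqref{Rstab} and Taylor's theorem, the first term is
$\lesssim\tau_n^{2p+2}t_n^{\sigma-2p-2}\simeq t_n^\sigma n^{-2p-2}$. The second
term is bounded by \eqref{Rstab} and \eqref{main1}.

For $n\le3p+2$ the interval $(0,t_n)$ has bounded length. Poincar\'e's inequality
and C\'ea's lemma give, for each eigenvalue,
\[
(1+\lambda)\|V_k\|_{L^2(0,t_n)}^2\lesssim\|V_k\|_E^2\lesssim\|v_k\|_E^2
\lesssim(1+\lambda)\|v_k\|_{H^{\alpha/2}(0,t_n)}^2 .
\]
Summing over $k$ and using an inverse inequality, we get $\|U-u_0\|\lesssim1$ on
$I_n$. Since $\|u-u_0\|\lesssim1$ there as well, \eqref{main2} holds for these $n$
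too.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm2}}
\begin{proof}
(i) For each eigenvalue,
\[
u(t)-u_0=\int_0^1tG(ty)\big[f(t(1-y))-\lambda u_0\big]\dd y .
\]
Apply $(t\partial_t)^k$ and use \eqref{G}. Since $g(t)\le t^{\alpha-1}$ for all
$\lambda$, the part containing $f$ has norm $\lesssim t^\alpha C_f$ in $H$. In the
other part, $u_0$ is multiplied by a factor
$\lesssim\lambda t^\alpha/(1+\lambda t^\alpha)\le(\lambda t^\alpha)^\theta$. This
gives \eqref{reg}.

(ii) Part (i) with $\theta=0$ and Theorem \ref{thm1}, both applied to $A_h$, give
\eqref{full}, because $2>r_*$ and $n=N(t_n/T)^{1/2}$. For the spatial error, put
$\rho=P_h(R_hu-u)$. Then $(\partial_t^\alpha+A_h)(u_h-P_hu)=A_h\rho$ and
$\|\rho(t)\|+t\|\rho'(t)\|\le Ch^{m+1}$. For each eigenvalue of $A_h$, we have
\[
\lambda(G*\rho)(t)=\rho(t)\,\lambda\int_0^tG
+\int_0^t\lambda G(t-t')\big[\rho(t')-\rho(t)\big]\dd t' .
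\]
By \eqref{G}, $\lambda\int_0^tG\lesssim1$ and $\lambda G(t)\lesssim1/t$. Hence
\[
\|u_h(t)-P_hu(t)\|\le Ch^{m+1}\Big(1+\int_0^t\frac{\ln(t/t')}{t-t'}\dd t'\Big)
\le Ch^{m+1}.
\]
As $\|u-P_hu\|\le\|u-R_hu\|\le Ch^{m+1}$, the proof is complete.
\end{proof}

\section{Sharpness of the convergence orders}\label{sec3}
We now show that neither exponent in Theorem \ref{thm1} can be increased. Fix $T$
and an eigenpair $(\lambda,\phi)$ of $A$ with $\|\phi\|=1$. In this section the
constants may depend on all the fixed objects, but not on $N$.

\begin{theorem}\label{thm3}
Let $p\ge0$ and $r\ge1$.

{\rm(i)} Let $u(t)=v(t)\phi$ with $0\ne v\in C_c^\infty(0,T)$. There are
$\psi\in C_c^\infty(0,T)$ and $c>0$ such that, for all large $N$,
\[
\Big\|\int_0^T(u-U)\psi\dd t\Big\|\ge cN^{-\gamma},\qquad
\sup_{0<t\le T}\|U^*(t)-u(t)\|\ge cN^{-\gamma}.
\]

{\rm(ii)} Let $\sigma\ge0$. For each $N\ge2$ there is a solution $u$ that satisfies
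\eqref{reg} with $C_u=1$, whose DG solution is identically zero, and for which
\[
\|u(T)\|\ge cN^{-r(p+2+\sigma-\alpha)} .
\]
\end{theorem}

Part (i) shows that the order of $U^*$ is exactly $\gamma$, and that no filter
which preserves smooth averages of $U$ can do better. By part (ii), applied to $u$
and to the zero solution, no approximation computed from $U$ alone, linear or not,
can have a worst-case order above $r(p+2+\sigma-\alpha)$.

\begin{proof}
(i) Write $u-U=e\phi$. C\'ea's lemma, Taylor approximation on each interval and
\eqref{disj} give $\|e\|_E^2\le C\sum_n\tau_n^{\gamma+1}\le CN^{-\gamma}$.
Conversely, $|v^{(p+1)}|$ is bounded below on some compact subinterval of $(0,T)$.
That subinterval contains at least $cN$ steps, each of length at least $c/N$. By
Taylor's theorem and scaling, on each of them the squared $H^{\alpha/2}$ seminorm
of $v$ minus any polynomial of degree $p$ is at least $cN^{-\gamma-1}$. Hence
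$\|e\|_E^2\ge cN^{-\gamma}$.

Let $\psi_0$ be the result of applying the adjoint of $\partial_t^\alpha+\lambda$
to $v$. It is smooth and vanishes to the right of the support of $v$. By
\eqref{orth},
\[
\int_0^Te\psi_0\dd t=a(e,v)=a(e,e)\ge cN^{-\gamma}.
\]
For large $N$, causality shows that $e$ vanishes on a fixed neighbourhood of $0$.
We may thus cut $\psi_0$ off to a function $\psi\in C_c^\infty(0,T)$ without
changing the integral. This proves the first bound.

Let $\sum_nc_nB_n$ be a local spline quasi-interpolant of $\psi$ \cite{deBoor}. It
involves only B-splines supported in a fixed compact subset of $(0,T)$, it
satisfies $\sum_n|c_n|\le C$, and it differs from $\psi$ by at most $CN^{-p-1}$.
Since $\|e\|_{L^2}\le CN^{-\gamma/2}$ and $\gamma/2+p+1>\gamma$, some $n$ satisfies
\[
\Big|\int(\mathcal R_ne)B_n\dd t\Big|=\Big|\int eB_n\dd t\Big|\ge cN^{-\gamma}.
\]
As $\mathcal R_ne$ is a polynomial of fixed degree, it follows that
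$\sup_{I_n}|\mathcal R_ne|\ge cN^{-\gamma}$. Finally,
$\mathcal R_nu-u=O(N^{-2p-2})$ on $I_n$, which gives the second bound.

(ii) Choose $0\ne q\in C_c^\infty(0,1)$ with $q\ge0$, and take $u_0=0$ and
$f(t)=t_1^{\sigma-\alpha}q^{(p+1)}(t/t_1)\phi$. This source is supported in $I_1$
and is orthogonal to the polynomials of degree $p$, so $U=0$. The solution
$u=G*f$ vanishes for $t\le ct_1$, and
$\|u^{(k)}(t)\|=\|G*f^{(k)}(t)\|\le Ct_1^{\sigma-k}$ for $t\le2t_1$. For
$t\ge2t_1$,
\[
u^{(k)}(t)=t_1^{p+2+\sigma-\alpha}\int_0^1G^{(p+1+k)}(t-t_1y)\,q(y)\dd y\ \phi .
\]
By \eqref{G}, its norm is at most
$C(t_1/t)^{p+2+\sigma-\alpha}t^{\sigma-k}\le Ct^{\sigma-k}$. Thus \eqref{reg} holds
with a constant independent of $N$. By \eqref{lap}, $(-1)^{p+1}G^{(p+1)}$ is
positive and decreasing, so
$\|u(T)\|\ge t_1^{p+2+\sigma-\alpha}|G^{(p+1)}(T)|\int q$. Dividing $u$ by a fixed
constant completes the proof.
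\end{proof}

\section{Conclusion}\label{sec4}
The DG solution of degree $p$ for the subdiffusion equation has local spline
averages of order $2p+2-\alpha$, and a local post-processing turns them into a
pointwise approximation of the same order. This is the fractional counterpart of
the classical order $2p+1$. It holds on the quadratically graded mesh for initial
data in $L^2$, with constants independent of the spatial operator, and it is
sharp. The proof covers linear equations with a time-independent self-adjoint
operator. It uses the smooth variation of the step sizes, and its constants are
not uniform as $\alpha\to1$. Nonlinear equations, time-dependent coefficients and
numerical experiments are not treated here.

\appendix
\section{Proof of Lemma \ref{lem2}}\label{appA}
\emph{Extension to complex indices.} Put $t(\zeta)=\zeta^r$ and
$\tau(\zeta)=t(\zeta)-t(\zeta-1)$. Let $D_n$ be the disc $|\zeta-n|\le cn$, where
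$c=c(r)>0$ is small, and let $n\ge n_*$ with $n_*$ large. Call a holomorphic
function on $D_n$ \emph{stable} if its value at $n$ is positive and its quotient
by that value stays within $1/10$ of $1$. Positive linear combinations of stable
functions are stable. For $0\le x<y\le2n/3$, the function
\[
t(\zeta-x)-t(\zeta-y)=r\int_x^y(\zeta-\theta)^{r-1}\dd\theta
\]
is stable, because $|(\zeta-\theta)/(n-\theta)-1|\le3c$.

Fix $m<n/2$ and replace $n$ by $\zeta$ in $M_{n,n-m}$ and $\widetilde M_{n,n-m}$.
The step sizes $\tau(\zeta)$ and $\tau(\zeta-m)$ are stable. So are the arguments
of $G$ in $M$ for $m\ge1$, and in $\widetilde M$ for $m\ge0$, which are
\[
x\tau(\zeta)+\big[t(\zeta-1)-t(\zeta-m)\big]+(1-y)\tau(\zeta-m)
\quad\text{and}\quad
\big[t(\zeta)-t(\zeta-m)\big]+(1-y)\tau(\zeta-m).
\]
Next fix $j<3n/4$ and replace $n$ by $\zeta$ in $M_{nj}$ and $\widetilde M_{nj}$.
The arguments of $G$ are $\simeq t_n$ at $\zeta=n$ and vary by $O(c\,t_n)$ on
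$D_n$. They too are stable when $c$ is small.

It suffices to prove \eqref{Ka}--\eqref{Fb} for these extensions with $i=0$ and
without the cut-off factors, uniformly on $D_n$. Indeed, Cauchy's estimate then
gains a factor $n^{-i}$ for the $i$th derivative at each real $\nu\in[n-p-2,n]$.
The $i$th derivatives of $\chi(1-m/\nu)$ and $1-\chi(j/\nu)$ are also $O(n^{-i})$,
and these factors vanish on $[n-p-2,n]$ unless $m<n/2$ and $j<3n/4$, respectively.
Finally, $\delta^i$ is an average of the $i$th derivative over $[n-i,n]$.

\emph{The kernel $\widetilde M$.} By \eqref{G} and stability, the extension of
$\widetilde M_{nj}(y)$ is bounded by
$C\tau_j^{p+2-\alpha}g(t_n-t_j+\tau_j(1-y))$ in both cases. For $j<3n/4$ this is
\eqref{Fb}. Integrating in $y$ and summing over $j=n-m$ gives at most
$C\tau_n^{p+1-\alpha}\int_0^{t_n}g$, which is \eqref{Kb}.

\emph{Separated intervals.} Let $j\le n-2$ and $d=t_{n-1}-t_j$, so that
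$d\gtrsim\tau_n\ge\tau_j$. Integrate by parts $p+1$ times in each of $x$ and $y$.
By \eqref{G} and \eqref{J}, the extension of $\langle M_{nj}\psi,\varphi\rangle$ is
\begin{align*}
&\lesssim\tau_j^{p+2-\alpha}\tau_n^{p+1}\,d^{-2p-2}g(d)\,
(1+\mu_j)^{1/2}(1+\mu_n)^{1/2}\|\psi\|_j\|\varphi\|_n\\
&\lesssim(\tau_j/d)^{p+2-\alpha}(\tau_n/d)^{p+1}\|\psi\|_j\|\varphi\|_n .
\end{align*}
For $j<3n/4$ we have $d\simeq t_n$, which gives \eqref{Fa}. For $j=n-m$ with
$2\le m<n/2$ we have $d\simeq m\tau_n$, which gives \eqref{Ka}.

\emph{The diagonal block.} For $m=0$ the extension is
\[
\int\frac{\hat\psi(\xi)\,\overline{\hat\varphi(\xi)}}
{(i\xi)^\alpha+\lambda\tau(\zeta)^\alpha}\dd\xi .
\]
The arguments of the two terms in the denominator differ by less than $2\pi/3$, so
its modulus is $\simeq|\xi|^\alpha+\mu_n$. The Cauchy--Schwarz inequality and
\eqref{J} give \eqref{Ka}.

\emph{Adjacent intervals.} Let $m=1$. Write
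$L\varphi(w)=\langle\varphi,e^{-wx}1_{x>0}\rangle$ and $\check\psi(y)=\psi(1-y)$.
By \eqref{lap}, the extension is
\begin{equation}\label{adj}
\tau(\zeta-1)^{1-\alpha}\int_0^\infty\varpi(\eta)\,
L\varphi\big(\eta\tau(\zeta)\big)\,L\check\psi\big(\eta\tau(\zeta-1)\big)\dd\eta .
\end{equation}
This holds for smooth functions supported in $[0,1]$, and it extends by density
and the bound that follows. For $|\arg w|\le\pi/4$, Parseval's identity gives
\[
|L\varphi(w)|\lesssim\Lambda\varphi(|w|),\qquad
\Lambda\varphi(x)=\int_{\mathbb R}\frac{|\hat\varphi(\xi)|}{x+|\xi|}\dd\xi ,
\]
and $\Lambda\check\psi=\Lambda\psi$. Since
$\varpi(\eta)\lesssim(\eta^\alpha+\lambda)^{-1}$, the substitution $x=\eta\tau_n$
bounds \eqref{adj} by
\[
C\int_0^\infty\frac{\Lambda\varphi(x)\,\Lambda\psi(x)}{\mu_n+x^\alpha}\dd x .
\]
Now, for $x,\xi>0$,
\[
\frac1{x+\xi}\Big(\frac{\mu_n+\xi^\alpha}{\mu_n+x^\alpha}\Big)^{1/2}
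\le\frac{1+(\xi/x)^{\alpha/2}}{x+\xi}.
\]
The last kernel is homogeneous of degree $-1$, and
$\int_0^\infty(1+\xi^{\alpha/2})(1+\xi)^{-1}\xi^{-1/2}\dd\xi$ is finite because
$\alpha<1$. By Schur's test with the function $\xi^{-1/2}$, it defines a bounded
operator on $L^2(0,\infty)$. Hence, using \eqref{J},
\[
\int_0^\infty\frac{(\Lambda\varphi(x))^2}{\mu_n+x^\alpha}\dd x
\lesssim\int_{\mathbb R}\frac{|\hat\varphi(\xi)|^2}{\mu_n+|\xi|^\alpha}\dd\xi
\lesssim\|\varphi\|_n^2 ,
\]
and likewise for $\psi$. The Cauchy--Schwarz inequality gives \eqref{Ka} for
$m=1$, and the lemma is proved. \qed

\end{document}
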